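\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{Adiabatic Theorem without a Gap Condition:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the families of projections for which the adiabatic theorem holds without a gap condition. A continuous family is followed by the evolution of every Hamiltonian of which it is a spectral projection if and only if it is the integral of an integrable function with values in the compact operators. The rank and the spectral type are arbitrary, and the Hamiltonian need only be measurable in time. For smooth Hamiltonians with a finite dimensional kernel the condition reduces to finite length of the curve of projections, and it remains necessary. Continuity is not enough: there is a linear family $A+sB$ with a simple ground state, H\"older continuous of every order below one, whose survival probability tends to zero in the adiabatic limit.
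\end{abstract}

\section{Introduction and Motivation}

According to the adiabatic theorem, a state that starts in a spectral subspace of a slowly changing Hamiltonian $H(s)$ stays close to the instantaneous spectral subspace. The classical proofs use a gap in the spectrum. Avron and Elgart \cite{AE} replaced the gap by a hypothesis on the spectral projection $P(s)$: it should belong to an eigenvalue of finite multiplicity and have two derivatives. They expected that this was not optimal, and later work reduced it to one continuous derivative \cite{Teufel,AFGG,Schmid1}. Here we find the optimal hypothesis.

There are two questions to answer. The first concerns regularity. When there is a gap, $P(s)$ is as smooth as $H(s)$. When there is none, the regularity of $P(s)$ is a separate assumption, and usually the hardest one to verify. The conclusion of the theorem makes no mention of a derivative of $P(s)$. One might therefore hope that continuity suffices, at least for the ground state of a linear interpolation between two Hamiltonians.

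The second question concerns the kind of projection. The theorems just cited follow eigenvalues. They say nothing about the Fermi sea of a semimetal, where two bands of continuous spectrum touch.

The answers are that eigenvalues play no role, and that a derivative cannot be avoided. What is needed is that $\dot P$ be compact and integrable. For projections of finite rank and smooth Hamiltonians this says that the curve $P(s)$ has finite length.

The role of the length can be understood as follows. A displacement of the subspace by a small angle creates a transition amplitude of the same size. If the curve has finite length, the sum of these amplitudes converges absolutely, and an argument of Riemann--Lebesgue type shows that they cancel in the adiabatic limit. If the length is infinite, then after any finite number of energy scales has been averaged out, an infinite length is left over. A gapless Hamiltonian has infinitely many low energy scales, and each of them can be tuned so that the remaining amplitudes add up.

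\section{Formulation of the Problem and the Main Results}

Let $\cH$ be a separable complex Hilbert space and $\cK$ the space of compact operators on it. Projections are orthogonal and $P^\perp=1-P$. Continuity and differentiability of operator functions refer to the norm unless we say otherwise. The scaled time $s$ runs over $[0,1]$.

Until Sect.~\ref{fine}, a \emph{Hamiltonian} is a strongly measurable family of self-adjoint operators with $\sup_s\|H(s)\|<\infty$. The Dyson series solves
\begin{equation}\label{schrod}
i\dot U_\tau(s)=\tau H(s)U_\tau(s),\qquad U_\tau(0)=1,
\end{equation}
in the strong sense, and we write $U_\tau(t,s)=U_\tau(t)U_\tau(s)^*$. The adiabatic limit is $\tau\to\infty$. A spectral projection of $H(s)$ is an operator $\chi_\Sigma(H(s))$, where the Borel set $\Sigma$ may depend on $s$ in any way.

\begin{definition}
A family of projections is \emph{tame} if
\[
P(s)=P(0)+\int_0^s\dot P(t)\,dt\qquad\text{with}\quad \dot P\in L^1([0,1];\cK),
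\]
the integral being a Bochner integral. The \emph{length} of a family is the supremum of $\sum_i\|P(t_{i+1})-P(t_i)\|$ over all partitions of $[0,1]$.
\end{definition}

A family of finite rank is tame if and only if it is absolutely continuous. Indeed, on its increments the operator norm is equivalent to the Hilbert--Schmidt norm, and absolutely continuous functions with values in a Hilbert space are integrals of their derivatives.

The main result is a characterization.

\begin{theorem}\label{main}
For a continuous family of projections $P(s)$, of any rank, the following are equivalent.
\begin{enumerate}
\item[(i)] $P$ is tame.
\item[(ii)] For every Hamiltonian such that $P(s)$ is a spectral projection of $H(s)$ for almost every $s$,
\begin{equation}\label{adiab}
\lim_{\tau\to\infty}\ \sup_s\|U_\tau(s)P(0)U_\tau(s)^*-P(s)\|=0 .
\end{equation}
\item[(iii)] For every Hamiltonian such that $P(s)=\chi_{(-\infty,0)}(H(s))$ for almost every $s$, and every $\psi\in\Ran P(0)$,
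\[
\lim_{\tau\to\infty}\ \sup_s\,\dist\big(U_\tau(s)\psi,\Ran P(s)\big)=0 .
\]
\end{enumerate}
\end{theorem}

The Hamiltonians that show necessity in Theorem~\ref{main} are rough. The next result shows that smoothness of the Hamiltonian does not help. As in \cite{AE}, the eigenvalue in part (b) is normalized to zero.

\begin{theorem}\label{smooth}
Let $P(s)$ be a continuous family of projections of finite rank.
\begin{enumerate}
\item[(a)] Suppose that $P$ has finite length, that $H$ is Lipschitz continuous, and that $P(s)$ is a spectral projection of $H(s)$ for all but countably many $s$. Then $P$ is tame, and so \eqref{adiab} holds.
\item[(b)] Suppose that $P$ has infinite length, and that $\Ran P(s)=\ker H_0(s)$ for all $s$, where $H_0$ is a $C^1$ Hamiltonian. Then there is an entire operator valued function $K$, nonnegative on the real axis, such that $H=H_0KH_0$ satisfies $\ker H(s)=\Ran P(s)$ for all $s$, and
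\[
\limsup_{\tau\to\infty}\,\dist\big(U_\tau(1)\psi,\Ran P(1)\big)=1
\]
for some unit vector $\psi\in\Ran P(0)$.
\end{enumerate}
\end{theorem}

The Hamiltonian in (b) is $C^k$, smooth or analytic whenever $H_0$ is. In each of these classes, therefore, the adiabatic theorem holds for all Hamiltonians with a given kernel exactly when that kernel traces a curve of finite length.

Curves of infinite length do occur, already for linear interpolations.

\begin{theorem}\label{linear}
Let $\rho:(0,1]\to(0,\infty)$ be nondecreasing, with $\rho(h)/h\to\infty$ as $h\to0$. There are bounded self-adjoint operators $A$, $B$ with the following properties. For every $s\in[0,1]$ the bottom of the spectrum of $H(s)=A+sB$ is a simple eigenvalue. A normalized eigenvector can be chosen so that $\|\Psi(s)-\Psi(t)\|\le C\rho(|s-t|)$. Nevertheless,
\[
\lim_{\tau\to\infty}\langle\Psi(1),U_\tau(1)\Psi(0)\rangle=0 .
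\]
\end{theorem}

\begin{remark}
A Lipschitz ground state is always followed, by Theorem~\ref{main}. By Theorem~\ref{linear}, no weaker modulus of continuity will do, not even $h\log(e/h)$. Since the limit is taken over all $\tau$, averaging over $\tau$ does not restore the theorem.
\end{remark}

\begin{remark}
The implication (i)$\Rightarrow$(ii) allows crossings on any set of measure zero, and it extends to unbounded Hamiltonians. Section~\ref{fine} gives this extension and applies it to the Dirac sea of massless fermions.
\end{remark}

\begin{remark}
Necessity refers to the class of Hamiltonians that share the projection $P$. A particular Hamiltonian may still follow a family that is not tame. We obtain no rate of convergence, and in Theorem~\ref{smooth}(b) we prove failure only along a sequence of values of $\tau$.
\end{remark}

\section{A Survey of Related Results}

\subsection{Theorems with a Gap Condition}
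The subject begins with Born and Fock \cite{BF} and Kato \cite{Kato}. Kato's comparison with a geometric evolution was extended to isolated parts of the spectrum, of any rank, in \cite{Nenciu,ASY}. We use this comparison below.

\subsection{Theorems without a Gap Condition}
Avron and Elgart \cite{AE} solved Kato's commutator equation up to a small error, and so proved the theorem for an eigenvalue of finite multiplicity with a piecewise twice differentiable projection. Bornemann \cite{Bornemann} treated crossings by a method of weak limits. Teufel \cite{Teufel} simplified the proof in \cite{AE} and required $P(s)$ to be the spectral projection only for almost every $s$. He also reported Elgart's observation that one continuous derivative suffices.

The results closest to ours are due to Avron, Fraas, Graf and Grech and to Schmid. In \cite[Theorem 11]{AFGG} both the generator and the eigenprojection are $C^1$, the multiplicity is arbitrary, and the convergence holds for each initial state. Schmid \cite{Schmid1,Schmid2} obtains norm convergence for projections of finite rank. He allows Sobolev regularity of the generator, several eigenvalue curves, and domains that depend on time. These papers also cover generators that are not skew-adjoint, which we do not consider. In all of them $P$ belongs to finitely many eigenvalues and the generator is differentiable in some sense. Theorem~\ref{main} needs neither assumption. Theorems for dense point spectrum, under hypotheses of a different kind, are found in \cite{AHS,DEF}.

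\subsection{Failure of the Adiabatic Theorem}
Cornean, Jensen, Kn\"orr and Nenciu \cite{CJKN} showed that a bound state can be lost when it dives into the continuum and ceases to be an eigenstate. Schmid \cite{Schmid1} gave examples showing that some of his regularity assumptions cannot be dropped. Failure by resonant driving is familiar from \cite{MS}, where the Hamiltonian is not a fixed function of the scaled time. In Theorem~\ref{linear} the Hamiltonian is fixed and the ground state is present, simple and continuous throughout. The length of the path of eigenstates appears as a measure of computational cost in \cite{BKS}. We know of no earlier converse to the adiabatic theorem like those in Theorems~\ref{main} and~\ref{smooth}.

\section{Sufficiency and the Commutator Equation}\label{suff}

We use two standard facts. First, if $P,Q$ are projections with $\|P-Q\|<1$, then \cite[Theorem I.6.34]{KatoBook}
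\begin{equation}\label{pair}
\|P-Q\|=\|Q^\perp P\|=\|P^\perp Q\| .
\end{equation}
Second, an absolutely continuous family of projections is the strong integral of a strongly measurable function $\dot P$ with integrable norm. Differentiating $P^2=P$ shows that $\dot P$ is \emph{off-diagonal}, that is, $P\dot PP=P^\perp\dot PP^\perp=0$. The solution of
\[
\dot T=[\dot P,P]\,T,\qquad T(0)=1,
\]
is unitary and satisfies $T(s)P(0)=P(s)T(s)$ \cite{Kato}. We call it the \emph{transport} of $P$.

The proof of sufficiency needs less than a spectral projection.

\begin{definition}
A projection $P$ \emph{separates} a self-adjoint operator $H$ if it commutes with $H$ and the restrictions of $H$ to $\Ran P$ and $\Ran P^\perp$ have no eigenvalue in common.
\end{definition}

Every spectral projection separates $H$. In general the continuous spectra of the two restrictions may overlap.

As in \cite{AE}, we solve a commutator equation with an error. We measure the error in $L^1$ and obtain the solution by duality, so that no function of $H(s)$ has to be differentiated. The argument is related to Bornemann's weak limits \cite{Bornemann} and to the use of duality for ranges of derivations \cite{Williams}. Fix an orthonormal basis $x_j$ of $\cH$.

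\begin{lemma}\label{comm}
Suppose that $P(s)$ separates $H(s)$ for almost every $s$, and that $B\in L^1([0,1];\cK)$ is off-diagonal almost everywhere. For every $\eps>0$ there is a finite sum $X=\sum f_{jk}(s)\kb{x_j}{x_k}$, with $f_{jk}\in C^1$, such that
\begin{equation}\label{commeq}
B=[H,X]+Y,\qquad \int_0^1\|Y\|\,ds<\eps .
\end{equation}
Consequently,
\begin{equation}\label{average}
\lim_{\tau\to\infty}\ \sup_t\Big\|\int_0^tU_\tau^*BU_\tau\,ds\Big\|=0 .
\end{equation}
\end{lemma}

\begin{proof}
The dual of $\cK$ is the trace class $\mathcal S_1$, which is separable. Hence the dual of $L^1([0,1];\cK)$ is $L^\infty([0,1];\mathcal S_1)$ \cite[Chaps.~III.3 and IV.1]{DU}. By the Hahn--Banach theorem it suffices to show that any $Z$ in this dual which annihilates all the functions $[H,X]$ also annihilates $B$.

Since the $f_{jk}$ are arbitrary, such a $Z$ satisfies
\begin{equation}\label{weakcomm}
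\langle x_k,ZHx_j\rangle=\langle Hx_k,Zx_j\rangle\qquad\text{for all } j,k
\end{equation}
at almost every $s$. Thus $Z(s)$ commutes with $H(s)$. So does the compact operator $M=P^\perp ZP$, and so does its adjoint. If $M\ne0$, then $M^*M$ has a nonzero eigenvalue. The eigenspace is finite dimensional, lies in $\Ran P$ and is invariant under $H$, so it contains an eigenvector $x$ of $H$. Then $Mx$ is a nonzero eigenvector in $\Ran P^\perp$ with the same eigenvalue, which is excluded. Hence $P^\perp ZP=0$, and in the same way $PZP^\perp=0$. As $B$ is off-diagonal, $\tr(ZB)=0$ almost everywhere. This proves \eqref{commeq}.

By \eqref{schrod},
\begin{equation}\label{heis}
\frac{d}{ds}\,U_\tau^*XU_\tau=U_\tau^*\big(\dot X+i\tau[H,X]\big)U_\tau .
\end{equation}
The supremum in \eqref{average} is therefore at most $\tau^{-1}\big(2\sup\|X\|+\int\|\dot X\|\big)+\eps$.
\end{proof}

The next theorem contains the implication (i)$\Rightarrow$(ii) of Theorem~\ref{main}.

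\begin{theorem}\label{strong}
Let $P$ be tame and let $P(s)$ separate $H(s)$ for almost every $s$. Let $U_A$ be the adiabatic evolution, generated by $\tau H+i[\dot P,P]$. Then $U_A(s)P(0)=P(s)U_A(s)$ and
\[
\lim_{\tau\to\infty}\ \sup_s\|U_\tau(s)-U_A(s)\|=0 .
\]
In particular \eqref{adiab} holds.
\end{theorem}

\begin{proof}
Put $Q=U_\tau^*PU_\tau$. Since $H$ commutes with $P$,
\begin{equation}\label{Qdot}
\dot Q=U_\tau^*\dot PU_\tau .
\end{equation}
Let $\Omega$ be the transport of $Q$. Then $\dot\Omega=U_\tau^*[\dot P,P]U_\tau\Omega$, so $U_A=U_\tau\Omega$. The intertwining relation follows from $\Omega(s)P(0)=Q(s)\Omega(s)$.

Put $G(t)=\int_0^tU_\tau^*[\dot P,P]U_\tau\,ds$. Integration by parts gives $\Omega(t)-1=G(t)\Omega(t)-\int_0^tG\dot\Omega\,ds$. Hence
\[
\sup_t\|\Omega(t)-1\|\le\Big(1+\int_0^1\|\dot P\|\,ds\Big)\sup_t\|G(t)\| .
\]
The right side tends to zero by Lemma~\ref{comm} with $B=[\dot P,P]$.
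\end{proof}

We also need a version for single vectors. For $W\neq0$ it is a strong coupling limit of the kind studied in \cite{FP}.

\begin{lemma}\label{vector}
Let $H$ and $W$ be Hamiltonians, and let $V_\tau$ be the evolution generated by $\tau H+W$. Suppose that $\varphi:[0,1]\to\cH$ is absolutely continuous and that, almost everywhere,
\[
H\varphi=0,\qquad \dot\varphi+iW\varphi\perp\ker H .
\]
Then $\sup_s\|V_\tau(s)\varphi(0)-\varphi(s)\|\to0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
For an absolutely continuous vector function $x$,
\begin{equation}\label{vec}
\frac{d}{ds}\,V_\tau^*x=V_\tau^*(\dot x+iWx+i\tau Hx).
\end{equation}
With $x=\varphi$ and $b=\dot\varphi+iW\varphi$ this gives $V_\tau(t)^*\varphi(t)-\varphi(0)=\int_0^tV_\tau^*b\,ds$. With $x=fx_j$ and $f\in C^1$ it gives $\int_0^tV_\tau^*fHx_j\,ds=O(1/\tau)$, uniformly in $t$. An element of $L^\infty([0,1];\cH)$ that annihilates all the $fHx_j$ lies in $\ker H(s)$ almost everywhere, and so annihilates $b$. Thus $b$ is an $L^1$ limit of linear combinations of the $fHx_j$, and the claim follows.
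\end{proof}

\section{Necessity}

The implication (ii)$\Rightarrow$(iii) in Theorem~\ref{main} is immediate. In this section we assume (iii) and prove (i). We may suppose that $P(s)\ne0,1$, since otherwise $P$ is constant. Fix a unit vector $\psi\in\Ran P(0)$.

Let $\cX$ be the set of Hamiltonians, modulo null sets, that satisfy
\[
\|H(s)\|\le1,\qquad [H(s),P(s)]=0,\qquad (1-2P(s))H(s)\ge0 .
\]
Give it the metric $d(H,H')=\sum_{j\ge1}2^{-j}\int_0^1\|(H-H')x_j\|\,ds$. A Cauchy sequence has a subsequence that converges strongly for almost every $s$, so $\cX$ is complete. By the Duhamel formula and dominated convergence, $U_\tau(s)\psi$ depends continuously on $H\in\cX$ for fixed $\tau$ and $s$.

The following lemma turns information about one state into a bound on a sum of norms.

\begin{lemma}\label{baire}
For $0<\eps<\pi/8$ there is a nonempty open set $\cO\subset\cX$ such that, for every $H\in\cO$ and every partition $0=t_0<\dots<t_N=1$,
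\begin{equation}\label{sum}
\limsup_{\tau\to\infty}\ \sum_{i=0}^{N-1}\|P^\perp(t_{i+1})\,U_\tau(t_{i+1},t_i)\,P(t_i)\|\le2\eps .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a uniform bound.} Let $\cX_0$ consist of those $H\in\cX$ that are injective for almost every $s$. It is the common zero set of the nonnegative upper semicontinuous functions
\[
H\longmapsto\inf_{\delta>0}\int_0^1\langle x_j,\delta(H^2+\delta)^{-1}x_j\rangle\,ds ,
\]
so it is a $G_\delta$ set. It is dense, because it contains $(1-\eta)H+\eta(1-2P)$ for $H\in\cX$ and $0<\eta<1$. For $H\in\cX_0$ we have $P=\chi_{(-\infty,0)}(H)$ almost everywhere. By (iii), the closed sets
\[
F_n=\{H\in\cX:\ \|P^\perp(s)U_\tau(s)\psi\|\le\eps\ \text{ for all } s \text{ and all }\tau\ge n\}
\]
cover $\cX_0$. By Baire's theorem some $F_n$ contains a nonempty open set $\cO$.

\emph{Step 2: inserting unitaries.} Fix $H\in\cO$ and the partition, and put $h=2\pi/\tau$. Let $V_i$ be any unitaries with $[V_i,P(t_i)]=0$. By the spectral theorem $V_i=e^{-2\pi i(K_i^+-K_i^-)}$, where $0\le K_i^+\le P^\perp(t_i)$ and $0\le K_i^-\le P(t_i)$. On each interval $[t_i,t_i+h]$ replace $H(s)$ by
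\[
P^\perp(s)K_i^+P^\perp(s)-P(s)K_i^-P(s).
\]
For large $\tau$ the modified Hamiltonian belongs to $\cO$, whatever the $V_i$. Since $P$ is continuous, its evolution over $[t_i,t_i+h]$ is $V_i+o(1)$, uniformly in $V_i$.

Let $Y_i=U_\tau(t_{i+1},t_i+h)$ be the evolution of the original $H$. Define $y_0=\psi$ and $y_{i+1}=Y_iV_iy_i$, and define $\theta_i\in[0,\pi/2]$ by $\sin\theta_i=\|P^\perp(t_i)y_i\|$. By Step 1, $\sin\theta_i\le\eps+o(1)$. So for large $\tau$,
\begin{equation}\label{angles}
\theta_i\le2\eps<\pi/4\qquad\text{for all $i$ and all choices of the $V_i$.}
\end{equation}

\emph{Step 3: adding the angles.} Take any unit vectors $z_i$ with $Y_iz_i\in\Ran P^\perp(t_{i+1})$. Write $z_i=\sin\gamma_i\,a_i+\cos\gamma_i\,b_i$, with $\gamma_i\in[0,\pi/2]$ and unit vectors $a_i\in\Ran P(t_i)$, $b_i\in\Ran P^\perp(t_i)$. Choose the $V_i$ successively so that $V_iy_i=\cos\theta_i\,a_i+\sin\theta_i\,b_i$. Then
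\[
\sin\theta_{i+1}\ge|\langle z_i,V_iy_i\rangle|=\sin(\theta_i+\gamma_i).
\]
Since $\theta_i+\gamma_i<3\pi/4$ and $\theta_{i+1}<\pi/4$, this forces $\theta_{i+1}\ge\theta_i+\gamma_i$. Hence $\sum\gamma_i\le2\eps$ by \eqref{angles}. Taking the supremum over the $z_i$ gives
\[
\sum_i\|P^\perp(t_{i+1})Y_iP(t_i)\|\le2\eps .
\]
Finally, $U_\tau(t_{i+1},t_i)=Y_iU_\tau(t_i+h,t_i)$. By the Duhamel formula the commutator of the last factor with $P(t_i)$ has norm at most $4\pi\sup_{t_i\le s\le t_i+h}\|P(s)-P(t_i)\|$, which tends to zero. This proves \eqref{sum}.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i)]
Fix $\eps$ and $\cO$ as in the lemma, and take $H_1\in\cO$.

\emph{Absolute continuity.} Choose $\delta>0$ so small that setting $H_1$ to zero on a set of measure less than $\delta$ keeps it in $\cO$, and that $\|P(t)-P(s)\|<1$ for $|t-s|<\delta$. Let $[a_k,b_k]$ be finitely many nonoverlapping intervals of total length less than $\delta$. Set $H_1$ to zero on them and apply \eqref{sum} to the partition formed by their endpoints. Since $U_\tau(b_k,a_k)=1$, \eqref{pair} gives $\sum_k\|P(b_k)-P(a_k)\|\le2\eps$. As $\eps$ is arbitrary, $P$ is absolutely continuous.

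\emph{Compactness of the derivative.} Let $T$ be the transport of $P$. Take finite rank projections $E_n$ that commute with $P(0)$ and increase strongly to $1$. The Hamiltonians $(TE_nT^*)H_1(TE_nT^*)$ belong to $\cX$ and converge to $H_1$. Let $H$ be one that lies in $\cO$, and let $E$ be the corresponding $E_n$.

The evolution $Z(t,s)=T(t)^*U_\tau(t,s)T(s)$ is generated by $\tau T^*HT-iG$, where $G=T^*[\dot P,P]T$. The evolution $Z_0$ generated by $\tau T^*HT$ commutes with $P(0)$ and is the identity on $\Ran E^\perp$. Two applications of the Duhamel formula give
\[
\Big\|Z(b,a)-Z_0(b,a)+\int_a^bZ_0(b,s)G(s)Z_0(s,a)\,ds\Big\|\le\Big(\int_a^b\|\dot P\|\,ds\Big)^2 .
\]
Multiply by $E^\perp P^\perp(0)$ on the left and by $P(0)E^\perp$ on the right. With $M=E^\perp T^*P^\perp\dot PP\,TE^\perp$ we obtain, for every $\tau$,
\[
\Big\|\int_a^bM\,ds\Big\|\le\|P^\perp(b)U_\tau(b,a)P(a)\|+\Big(\int_a^b\|\dot P\|\,ds\Big)^2 .
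\]
Sum over a dyadic partition, use \eqref{sum}, and let the mesh tend to zero. The quadratic terms disappear. The averages of $M$ over the dyadic intervals converge strongly to $M$ almost everywhere, so Fatou's lemma gives $\int_0^1\|M\|\,ds\le2\eps$.

Now $TMT^*$ differs from $P^\perp\dot PP$ by an operator of finite rank. Letting $\eps$ run through a summable sequence, we see that $P^\perp\dot PP$ is almost everywhere a norm limit of finite rank operators. Thus $\dot P(s)$ is compact for almost every $s$. Since $\cK$ is separable, $\dot P$ is Bochner measurable by Pettis' theorem \cite[Chap.~II.1]{DU}. So $P$ is tame.
\end{proof}

\section{Smooth Hamiltonians and the Length of the Curve}

\subsection{Finite Length}

\begin{proof}[Proof of Theorem~\ref{smooth}(a)]
Let $\ell(s)$ be the length of $P$ on $[0,s]$. It is continuous, so we may use $u=s+\ell(s)$ as a parameter. Both $s$ and $P$ are Lipschitz functions of $u$. As $P$ has finite rank, both are integrals of their derivatives $s'$ and $P'$.

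By continuity $[H,P]=0$ for all $s$. Consider a value of $u$ at which $P'$ exists, $s'=0$, and $P$ is a spectral projection of $H$. There $H'=0$, because $H$ is Lipschitz in $s$. Hence $[H,P']=0$, and so $P'$ commutes with $P$. Being off-diagonal, $P'$ vanishes. The measure $\|P'\|\,du$ is therefore absolutely continuous with respect to $s'\,du$. This means that $P$ is absolutely continuous as a function of $s$, and hence tame.
\end{proof}

\subsection{Infinite Length}

By a \emph{section} we mean a continuous function $w:[0,1]\to\cH$ with $P(s)w(s)=0$. We first show that a Hamiltonian built from sections can steer a state from $\Ran P^\perp$ into $\Ran P$.

\begin{lemma}\label{steer}
Let $P$ be a continuous family of projections of rank $m<\infty$ and of infinite length, and let $0<\eps<1$. There are finitely many sections $w_j$ and a solution of $i\dot y=\sum_j\kb{w_j}{w_j}\,y$ with
\[
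\|y(0)\|=1,\qquad P(0)y(0)=0,\qquad \|P^\perp(1)y(1)\|\le2\eps .
\]
\end{lemma}

\begin{proof}
Choose a partition $0=t_0<\dots<t_N=1$ such that the numbers $\delta_i=\|P_{i+1}-P_i\|$, where $P_i=P(t_i)$, satisfy $\delta_i\le\eps/2$ and $\sum\delta_i>2m/\eps$. Start from a unit vector $y_0\perp\Ran P_0$ and put
\[
r_i=\|P_i^\perp y_i\|,\qquad y_{i+1}=P_iy_i+r_iu_i ,
\]
where the unit vectors $u_i\perp\Ran P_i$ are at our disposal. We show that $r_N\le\eps$ can be achieved.

On $\Ran P_i$ let $C_i=(P_iP_{i+1}P_i)^{1/2}$ and $D_i=(1-C_i^2)^{1/2}$. By \eqref{pair}, $\|D_i\|=\delta_i$. The map $R_i=P_{i+1}C_i^{-1}$ is unitary from $\Ran P_i$ onto $\Ran P_{i+1}$, and for $e\in\Ran P_i$,
\[
P_iR_ie=C_ie,\qquad \|P_i^\perp R_ie\|=\|D_ie\|,\qquad \|(1-C_i)e\|\le\delta_i\|D_ie\| .
\]
Carry an orthonormal basis of $\Ran P_0$ along by the maps $R_i$. At each step the sum of $\|D_ie\|$ over the basis is at least $\delta_i$. So one basis vector gives a sequence $e_{i+1}=R_ie_i$ for which $d_i=\|D_ie_i\|$ satisfies $\sum d_i>2/\eps$.

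As long as $r_i>\eps$, choose $u_i$ with $\langle e_{i+1},u_i\rangle=d_i$. Then
\[
\re\langle e_{i+1},y_{i+1}\rangle=\re\langle C_ie_i,y_i\rangle+d_ir_i\ge\re\langle e_i,y_i\rangle+\eps d_i/2 .
\]
This cannot go on for all $i<N$, since $\langle e_0,y_0\rangle=0$ and $|\langle e_N,y_N\rangle|\le1$. Thus $r_i\le\eps$ for some $i$.

From then on, put $a=P_iy_i$ and $b=\|P_{i+1}^\perp a\|\le\delta_i$. The vector $P_i^\perp P_{i+1}a=-P_i^\perp P_{i+1}^\perp a$ has norm at least $(1-\delta_i)b\ge b/2$. Choose $u_i$ in its direction, or arbitrarily if it vanishes. Then $\|P_{i+1}y_{i+1}\|^2\ge\|P_{i+1}a\|^2+r_ib$, and so
\[
r_{i+1}^2\le r_i^2+b^2-r_ib\le\max(r_i,b)^2\le\eps^2 .
\]
Hence $r_N\le\eps$.

It remains to pass to continuous time. The step from $y_i$ to $y_{i+1}$ is a unitary transformation of a subspace of $\Ran P_i^\perp$ of dimension at most two. We can write it as $\exp(-i\sum_{l=1,2}\kb{z_{il}}{z_{il}})$ with $z_{il}\perp\Ran P_i$. Take the sections $w_{il}(s)=f_i(s)P^\perp(s)z_{il}$, where $f_i$ is real, continuous, supported in $[t_i,t_i+h]$, and $\int f_i^2=1$. As $h\to0$, the solution with $y(0)=y_0$ satisfies $y(1)\to y_N$.
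\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}(b)]
The space $\cH$ is infinite dimensional, since the kernel of a $C^1$ family of matrices of constant rank is $C^1$.

Let $\cV$ be the space of functions $H_0(s)x(s)$, where $x$ is a polynomial with coefficients in $\cH$. Its elements are $C^1$ sections, and they are uniformly dense among all sections. Indeed, for a section $w$, the continuous functions $\|\delta(H_0^2+\delta)^{-1}w\|$ decrease to zero as $\delta\downarrow0$, and do so uniformly by Dini's theorem. It then suffices to approximate $H_0(H_0^2+\delta)^{-1}w$ by a polynomial.

Fix a dense sequence $\xi_n$ in $\cH$. We construct finite sums $W_n=\sum_j\kb{v_{nj}}{v_{nj}}$, with $v_{nj}=H_0x_{nj}\in\cV$, and numbers $\eps_n>0$. Write $S_n=\sum_{k\le n}\eps_kW_k$ and let $\Pi_n(s)$ be the projection onto $\ker S_n(s)$, with $S_0=0$ and $\eps_0=1$. We require:
\begin{enumerate}
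\item The vectors $v_{kj}(s)$, $k\le n$, are linearly independent for each $s$. Hence $\Pi_n$ is $C^1$.
\item $\|\Pi_n(s)P^\perp(s)\xi_n\|\le1/n$ for all $s$.
\item The evolution generated by $S_n/\eps_n$ takes some unit vector orthogonal to $\Ran P(0)$ to within $3/n$ of $\Ran P(1)$.
\item $\eps_n\le\eps_{n-1}/2$, \ $\eps_n\sup_s\|W_n(s)\|\le2^{-n}\eps_{n-1}$, \ and \ $\eps_n\sum_j\sup_{|z|\le n}\|x_{nj}(z)\|^2\le2^{-n}$.
\end{enumerate}

Suppose that this has been done up to $n-1$. Let $\Pi=\Pi_{n-1}$ and let $T$ be its transport. Since $P\le\Pi$, the family $T^*PT$ acts in $\Ran\Pi(0)$. It has infinite length, because $T$ is Lipschitz. Apply Lemma~\ref{steer} to it, in the space $\Ran\Pi(0)$ and with $\eps=1/(2n)$, to obtain $w_1,\dots,w_N$ and an initial vector $y(0)$. The functions
\[
\hat w_0=\Pi P^\perp\xi_n,\qquad \hat w_j=Tw_j\quad(1\le j\le N)
\]
are sections with values in $\Ran\Pi(s)$.

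An arbitrarily small change makes them linearly independent at every $s$. To see this, replace $\hat w_j$ by $\hat w_j+\eta\Pi P^\perp z_j$, where $\eta>0$ is small and $z_0,\dots,z_N$ are distinct vectors far out in an orthonormal sequence. The $\hat w_j$ have compact range, and $1-\Pi P^\perp$ is a continuous family of finite rank. So the inner products of the new functions with the $z_k$ form a matrix that is uniformly close to $\eta$ times the identity.

Now approximate the new functions by $v_{n0},\dots,v_{nN}\in\cV$, so closely that the $\Pi v_{nj}$ are still independent at every $s$ and $\|\Pi v_{n0}-\hat w_0\|\le1/n$. This gives 1. It also gives 2, since $\Pi_n\Pi=\Pi_n$ and $\Pi_nv_{n0}=0$. Then multiply $v_{n0}$ by a small positive constant, which does not change $\Pi_n$.

In this way $T^*\Pi W_n\Pi T$ is made as close to $\sum_{j\ge1}\kb{w_j}{w_j}$ as we wish. Let $y$ solve $i\dot y=T^*\Pi W_n\Pi Ty$ with the initial vector above, and put $\varphi=Ty$. We may assume that $\|P^\perp(1)\varphi(1)\|\le2/n$. Since $\Pi[\dot\Pi,\Pi]\Pi=0$, we have
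\[
\Pi\varphi=\varphi,\qquad \Pi(\dot\varphi+iW_n\varphi)=0 .
\]
Apply Lemma~\ref{vector} to $S_n/\eps_n=\eps_n^{-1}S_{n-1}+W_n$. It shows that 3 holds for all small $\eps_n$, and we choose $\eps_n$ so that 4 holds too. This completes the induction.

By 4, the function $K(z)=\sum_{n,j}\eps_n\kb{x_{nj}(z)}{x_{nj}(\bar z)}$ is entire, and $H=H_0KH_0=\sum\eps_nW_n$. Clearly $HP=0$. If $x\in\ker H(s)$ is orthogonal to $\Ran P(s)$, then $x=\Pi_n(s)x$ for all $n$, and 2 gives $|\langle x,\xi_n\rangle|\le\|x\|/n$. A subsequence of the $\xi_n$ converges to $x$, so $x=0$. Thus $\ker H(s)=\Ran P(s)$.

Put $\tau_n=1/\eps_n$. By 4, $\tau_n\sup_s\|H-S_n\|\le2^{-n}$. So 3 gives $\|P(1)U_{\tau_n}(1)P^\perp(0)\|\to1$. This means that the smallest singular value of $P(1)U_{\tau_n}(1)P(0)$, as a map between two spaces of the same finite dimension, tends to zero. Hence there are unit vectors $\psi_n\in\Ran P(0)$ with $P(1)U_{\tau_n}(1)\psi_n\to0$. Any limit point $\psi$ of the $\psi_n$ has the required property.
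\end{proof}

\section{A Linear Family that Loses its Ground State}

We prove Theorem~\ref{linear} by an explicit construction. The ground state is a sum of small, fast circular motions. At a given $\tau$ only finitely many terms of the Hamiltonian are felt, and the state is transported in their common kernel. As with Foucault's pendulum, this transport turns it through a right angle.

\begin{proof}[Proof of Theorem~\ref{linear}]
\emph{The curve.} Choose $a_n>0$ with $a_1\le1/2$ and $a_{n+1}\le a_n/2$, and so small that $\rho(h)\ge nh$ for $h\le a_n$. Put
\[
N_n=\Big(1+\sum_{k\le n}a_k^2\Big)^{1/2}\le2,\qquad \omega_n=\frac{\pi N_n}{2a_n}.
\]
In $\ell^2=\ell^2(\mathbb N_0)$, with basis $e_0,e_1,\dots$, define
\[
r_n(s)=\cos(\omega_ns)\,e_{2n-1}+\sin(\omega_ns)\,e_{2n},\qquad g_n(s)=\dot r_n(s)/\omega_n,
\]
\[
\Phi_n(s)=\frac1{N_n}\Big(e_0+\sum_{k\le n}a_kr_k(s)\Big),\qquad 1\le n\le\infty .
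\]
Let $h=|s-t|>0$. At most $\rho(h)/h$ of the $a_n$ are as large as $h$, and $a_n\omega_n\le\pi$. Therefore
\begin{equation}\label{modulus}
\|\Phi_\infty(s)-\Phi_\infty(t)\|^2\le\pi^2\sum_n\min(h,a_n)^2\le\pi^2h^2\Big(\frac{\rho(h)}h+2\Big)\le C\rho(h)^2 .
\end{equation}

\emph{Linear dependence on time.} Let $D$ be the backward shift on $\ell^2$, so that $De_0=0$ and $De_{k+1}=e_k$. Put
\[
L(s)=(D-s/2)^*(D-s/2)=D^*D-\frac s2(D+D^*)+\frac{s^2}4 .
\]
Its kernel is spanned by the unit vector $\chi(s)=c(s)\sum_k(s/2)^ke_k$, where $c(s)=(1-s^2/4)^{1/2}$. To an entire function $v(s)=\sum_k(s/2)^kv^{(k)}$ with values in $\ell^2$ associate the constant vector $\hat v=\sum_ke_k\otimes v^{(k)}$ in $\ell^2\otimes\ell^2$. Then
\[
\langle\hat v,\chi(s)\otimes y\rangle=c(s)\langle v(s),y\rangle .
\]
With $v_n=r_n-a_ne_0$ and $g_0=0$, define the constant operators
\[
W_n=\kb{\hat v_n}{\hat v_n}+\kb{\hat g_{n-1}}{\hat g_{n-1}},\qquad n\ge1.
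\]
For any positive coefficients $c_k$, the kernel of $L(s)\otimes1+\sum_{k\le n}c_kW_k$ consists of the vectors $\chi(s)\otimes y$ with $y\perp v_k(s)$ for $k\le n$ and $y\perp g_k(s)$ for $k<n$. It is
\begin{equation}\label{kernel}
\chi(s)\otimes\overline{\operatorname{span}}\,\{\Phi_n(s),\ g_n(s),\ e_j\ (j>2n)\}.
\end{equation}
For a norm convergent infinite sum, the kernel is spanned by $\Psi_0(s)=\chi(s)\otimes\Phi_\infty(s)$.

\emph{Transport in the kernel.} The vectors $\Phi_n,g_n$ are real and orthonormal, and
\[
\langle g_n,\dot\Phi_n\rangle=-\langle\Phi_n,\dot g_n\rangle=\frac{a_n\omega_n}{N_n}=\frac\pi2 .
\]
Also $\langle\chi,\dot\chi\rangle=0$. It follows that
\[
\varphi_n(s)=\chi(s)\otimes\Big(\cos\frac{\pi s}2\,\Phi_n(s)-\sin\frac{\pi s}2\,g_n(s)\Big)
\]
lies in \eqref{kernel} and has its derivative orthogonal to \eqref{kernel}. By Lemma~\ref{vector} with $W=0$, the evolution of the finite sum takes $\varphi_n(0)$ to $\varphi_n(1)$ in the adiabatic limit. Now $\varphi_n(1)=-\chi(1)\otimes g_n(1)$ is orthogonal to $\Psi_0(1)$, while $\eta_n=\|\varphi_n(0)-\Psi_0(0)\|$ tends to zero. So, for the finite sum,
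\begin{equation}\label{lost}
\limsup_{\tau\to\infty}|\langle\Psi_0(1),U_\tau(1)\Psi_0(0)\rangle|\le\eta_n .
\end{equation}

\emph{Covering all large $\tau$.} We use two systems with interlaced energy scales,
\[
G_1(s)=L(s)\otimes1+\sum_n\eps_{2n-1}W_n,\qquad G_2(s)=L(s)\otimes1+\sum_n\eps_{2n}W_n .
\]
Write $n(k)=\lceil k/2\rceil$, and let $S_k$ be the partial sum of $G_1$ or $G_2$ that ends with $\eps_kW_{n(k)}$. Starting from $\tau_0=1$, choose $\eps_k$ and $\tau_k$ alternately. First take $\eps_k>0$ with $\tau_{k-1}\eps_k\|W_{n(k)}\|\le2^{-k}$. Then use \eqref{lost} to find $\tau_k\ge\tau_{k-1}+1$ such that the amplitude for $S_k$ has modulus at most $\eta_{n(k)}+1/k$ for all $\tau\ge\tau_k$.

Let $\tau_k\le\tau\le\tau_{k+1}$, and let $G$ be the system to which $S_k$ belongs. The terms of $G-S_k$ have indices at least $k+2$, so $\tau\|G-S_k\|\le2^{-k}$. The amplitude for $G$ therefore has modulus at most $\eta_{n(k)}+1/k+2^{-k}$.

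Finally put
\[
H(s)=G_1(s)\otimes1+1\otimes G_2(s)-s^2/2,\qquad \Psi(s)=\Psi_0(s)\otimes\Psi_0(s).
\]
The terms in $s^2$ cancel, so $H(s)=A+sB$. The bottom of its spectrum is the simple eigenvalue $-s^2/2$, with eigenvector $\Psi(s)$. The modulus of continuity follows from \eqref{modulus} and the smoothness of $\chi$. Up to a phase, the amplitude for $H$ is the product of the amplitudes for $G_1$ and $G_2$. Both have modulus at most one, and the smaller of the two moduli tends to zero as $\tau\to\infty$.
\end{proof}

\section{Fine Print and Examples}\label{fine}

\subsection{Unbounded Hamiltonians}

\begin{definition}
A family of self-adjoint operators $H(s)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item For each $\tau$ there is a strongly continuous unitary family $U_\tau(s)$ with $U_\tau(0)=1$ such that, for a dense set of $\psi$, the function $U_\tau(s)\psi$ is absolutely continuous, and almost everywhere lies in the domain of $H(s)$ and solves the Schr\"odinger equation.
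\item There are absolutely continuous functions $x_1,x_2,\ldots$ with values in $\cH$ such that the $x_j(s)$ span a core of $H(s)$ for almost every $s$, and each $H(s)x_j(s)$ is Bochner integrable.
\end{enumerate}
\end{definition}

The first condition says that the evolution exists. The second holds, for example, if the resolvent is strongly $C^1$: apply $(H(s)+i)^{-1}$ to a basis. The domain may thus depend on time, and no lower bound is required.

\begin{theorem}\label{unbounded}
Theorem~\ref{strong}, with $U_A$ defined as $U_\tau\Omega$, and Lemma~\ref{vector} with $W=0$, hold for admissible families.
\end{theorem}

\begin{proof}
Use the functions $x_j(s)$ in place of the basis, and read $[H,\kb{x_j}{x_k}]$ as $\kb{Hx_j}{x_k}-\kb{x_j}{Hx_k}$. Only three points need attention.

First, let $x$ be absolutely continuous with $Hx$ integrable. Differentiating $\langle U_\tau\psi,x\rangle$ for $\psi$ in the dense set proves \eqref{vec} with $W=0$. Equation \eqref{heis} follows by the product rule.

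Second, since the $x_j(s)$ span a core, \eqref{weakcomm} gives $ZH\subset HZ$. So $Z$ commutes with the unitary group of $H(s)$, and a finite dimensional subspace invariant under this group contains an eigenvector. Likewise, a vector orthogonal to all the $Hx_j$ lies in $\ker H$.

Third, $P(s)$ reduces $H(s)$ almost everywhere. Differentiating $\langle U_\tau\psi,PU_\tau\psi'\rangle$ for $\psi,\psi'$ in the dense set therefore proves \eqref{Qdot}.
\end{proof}

\subsection{Eigenvalues of Infinite Multiplicity}

Compactness of $\dot P$ is not needed if one follows a single state in an eigenspace. Let $P$ be absolutely continuous with transport $T$. Suppose that $\Ran P(s)=\ker(H(s)-\lambda(s))$ almost everywhere, with $\lambda$ bounded and measurable. For $\psi\in\Ran P(0)$, the function $\varphi=T\psi$ has $P\dot\varphi=0$. Lemma~\ref{vector}, applied to $H-\lambda$, gives
\[
\sup_s\big\|U_\tau(s)\psi-e^{-i\tau\int_0^s\lambda}\,T(s)\psi\big\|\to0 .
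\]
This extends the self-adjoint case of \cite[Theorem 11]{AFGG} to absolutely continuous projections and admissible Hamiltonians.

\subsection{The Dirac Sea of Massless Fermions}

Let $H(s)=-i\sigma\cdot\nabla+V(s,x)$ on $L^2(\mathbb R^3;\mathbb C^2)$, where $\sigma$ is the vector of Pauli matrices and $V$ is a Hermitian matrix potential. Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{proposition}
Suppose that $s\mapsto\langle x\rangle^2V(s,\cdot)$ is $C^1$ with values in $L^\infty$, and that $|x|\,\|V(s,x)\|\le\nu<1/2$. Then \eqref{adiab} holds for $P(s)=\chi_{(-\infty,0)}(H(s))$.
\end{proposition}

Here the spectrum is the whole real line, and both $P$ and $P^\perp$ have infinite rank.

\begin{proof}
The family is a $C^1$ bounded perturbation of a fixed self-adjoint operator, so it is admissible \cite[Sect.~X.12]{RS}. Hardy's inequality $\||x|^{-1}\psi\|\le2\|\nabla\psi\|$ gives $\|H\psi\|\ge(1-2\nu)\|\nabla\psi\|$. Thus $\ker H(s)=0$, and the resolvent $R=(H(s)-i\eta)^{-1}$ satisfies
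\[
\|\langle x\rangle^{-1}R\|\le C(1+|\eta|)^{-1}\qquad\text{for real }\eta\ne0 .
\]
By Rellich's theorem $\langle x\rangle^{-1}R$ is compact. As a strong principal value, $P=\frac12-\frac1{2\pi}\int R\,d\eta$. Hence $P$ is the integral of
\[
\dot P=\frac1{2\pi}\int_{-\infty}^\infty R\,\dot V R\,d\eta .
\]
The integrand is compact, continuous in $s$, and bounded in norm by $C(1+|\eta|)^{-2}$. So $P$ is tame, and Theorem~\ref{unbounded} applies.
\end{proof}

\subsection{Smooth Projections with a Noncompact Derivative}

We close with an example in which $H$ and $P$ are both smooth, but $\dot P$ is not compact and a fixed state is lost. On $L^2(0,1)$ let $K$ be the operator with kernel $e^{-(x-y)^2}$, which is positive and injective. Take smooth functions $f,k\ge0$ such that $f>0$ exactly on $[0,1/2)$ and $k>0$ exactly on $(1/4,1]$. Let $\sigma(s)=\cos\theta(s)\,\sigma_3+\sin\theta(s)\,\sigma_1$, where $\theta$ is smooth, vanishes on $[0,1/2]$, and has $\theta(1)=\pi$. Put
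\[
H(s)=\big(f(s)x+k(s)K\big)\otimes\sigma(s).
\]
The first factor is positive and injective for every $s$. So $P(s)=\chi_{(-\infty,0)}(H(s))=1\otimes(1-\sigma(s))/2$ is smooth.

Take unit vectors $u\in C_c^\infty(0,1)$ and $\zeta\in\mathbb C^2$ with $\sigma_3\zeta=-\zeta$, and let $F(s)=\int_0^sf$. The function $e^{i\tau F(s)x}u\otimes\zeta$ solves the Schr\"odinger equation with the term $kK$ omitted. Its distance from the true solution is therefore at most
\[
\tau\int_{1/4}^1k(s)\,\|Ke^{i\tau F(s)x}u\|\,ds .
\]
This tends to zero, by two integrations by parts in $x$, since $F(s)\ge F(1/4)>0$. The state thus starts in $\Ran P(0)$ and, in the adiabatic limit, ends orthogonal to $\Ran P(1)$.

\end{document}
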